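\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}{Corollary}[section]
\newcommand{\C}{\mathbb C}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cX}{\mathcal X}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\rems}{\noindent{\bf Remarks:}\\}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}

\begin{document}
\title{Lindblad Dynamics at All Times for\\ Repeated Quantum Interactions}
\author{Claude}
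\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a $d$-level system which interacts in turn, for a time $\tau$ and with strength $\lambda$, with the elements of a thermal chain. Attal and Joye derived effective Lindblad dynamics for this model in three asymptotic regimes, over a number of interactions of order $(\lambda\tau)^{-2}$. We prove that for all values of the parameters, a Lindblad semigroup reproduces the evolution of observables for all times, with an error at most $C_d\lambda^2\tau^2$ for a normalized interaction. In general the semigroup is composed with a periodic unitary rotation, which is absent for small $\tau$. No spectral gap, ergodicity or golden rule condition is required. The result follows from a theorem on the powers of an arbitrary quantum channel close to a unitary one. The order $\lambda^2\tau^2$ is optimal, the rotation cannot be dropped, and $C_d$ must grow at least linearly with $d$.
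\end{abstract}

\section{Introduction}

This paper deals with the long time behaviour of a finite quantum system that meets, one after the other, the elements of an infinite chain of identical sub-systems at inverse temperature $\beta$. Each encounter lasts a time $\tau$ and is driven by an interaction $\lambda W$. After $k$ encounters, an observable $B$ of the small system has become $\cU_\beta(\lambda,\tau)^k(B)$, where $\cU_\beta(\lambda,\tau)$ is a completely positive map. Attal and Joye \cite{AJ} showed that a continuous Markovian dynamics emerges in three regimes: $\lambda\to0$ with $\tau$ fixed; $\tau\to0$ with $\lambda^2\tau\to0$; and $\tau\to0$ with $\lambda^2\tau=1$, the scaling of \cite{AP}. In each case $k\lambda^2\tau^2$ has to remain bounded.

This restriction is a real one. The limiting generators capture only the fastest relaxation processes, and slower ones may follow on a whole hierarchy of time scales. The logarithm of $\cU_\beta(\lambda,\tau)$ captures all of them, but it is in general not of Lindblad form \cite{WECC}. Our goal is to show that complete positivity and validity for all times can be had together. For all $\lambda,\tau,\beta$ we construct a Lindblad generator $\cL$ such that
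\begin{equation}\label{main}
\sup_{k\ge0}\big\|\cU_\beta(\lambda,\tau)^k(B)-v^{-k}e^{k\tau\cL}(B)v^k\big\|\le C_d\,\lambda^2\tau^2\|W\|^2\,\|B\|.
\end{equation}
The constant depends only on the dimension $d$ of the small system. The unitary $v$ has finite order and is a function of the free Hamiltonian $h_0$, and conjugation by $v$ commutes with $\cL$. It accounts for resonances between $2\pi/\tau$ and the Bohr frequencies, and one can take $v=1$ when $\tau\|h_0\|\le\pi/4$. The three generators of \cite{AJ} are recovered from the leading terms of $\cL$.

Let us compare (\ref{main}) with earlier work. Vargas \cite{V} extended the two perturbative limits of \cite{AJ} to infinite dimension, still on bounded intervals of rescaled time. He also compared the exact and effective asymptotic states when the latter is unique. Convergence to an asymptotic state was proved in \cite{BJM} under an ergodicity assumption. For other types of reservoirs, estimates uniform in time are known, but they rely on mixing. Merkli \cite{M} assumes the Fermi golden rule condition, and the bound of Ikeuchi and Mori \cite{IM} contains the inverse gap and the condition number of the generator. In another direction, Burgarth et al.\ \cite{BF} obtain effective generators valid for all times without any mixing assumption. These are not always of Lindblad form, and it is shown in \cite{BF} that a block diagonal generator with the exact spectrum cannot be so in general. We let the spectrum move by a small fraction of each decay rate, and this is enough to restore complete positivity.

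The main technical result is of independent interest. For a channel $T$ close to a unitary one, there is a single matrix $g$ such that
\[
\|T\rho-g\rho g^*\|\le C_d\,\|T\rho-\zeta\rho\|\qquad\text{for all matrices $\rho$ and all $|\zeta|=1$.}
\]
Thus one conjugation reproduces the frequencies of all slowly decaying modes, each to within its own decay rate. The generator is obtained by taking the logarithm of this conjugation and replacing what remains of $T$ by a Poisson jump process, as in the Poisson approximation of the binomial law. The multiplicative structure of exact peripheral eigenvectors is classical \cite{CE,EH}. Approximate versions, for almost idempotent channels, are due to Kitaev \cite{K}; see also \cite{LLR}. The difficulty here is to treat all time scales at once. We also use the Schwarz inequality of Lieb and Ruskai \cite{LR}, an inequality of Ando \cite{An}, the averaging method of the perturbation theory of homomorphisms \cite{J}, and Spijker's lemma \cite{S}.

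The estimate (\ref{main}) is sharp in three respects: the order $\lambda^2\tau^2$ cannot be improved, $v$ cannot be omitted, and there is no dimension-free version. We do not determine the growth of $C_d$ beyond a linear lower bound, and our upper bound, which involves a compactness argument, is not explicit. We also leave open whether a dimension-free bound holds under the additional condition that $\tau\|h_0\|$ is small.

\medskip
The paper is organized as follows. Section 2 recalls the model. Section 3 treats the much simpler Schr\"odinger evolution at zero temperature. The matrix $g$ is constructed in Section 4, see Theorem \ref{thg}. Section 5 contains the main results, Theorem \ref{thT} for general channels and Theorem \ref{thRI} for repeated interactions, and Corollary \ref{cor} makes the link with the three regimes. The lower bounds are proved in Section 6.

\section{The Repeated Interaction Model}

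The small system lives on $\mathcal H_0=\C^d$ (its dimension is called $d+1$ in \cite{AJ}) and has a self-adjoint Hamiltonian $h_0$. A chain element lives on $\C^{n+1}$, with orthonormal basis $e_0,\dots,e_n$, and we set $a_m=|e_0\rangle\langle e_m|$. Given real numbers $\delta_m$ and operators $V_m$ on $\mathcal H_0$, let
\[
H(0)=h_0\otimes1+1\otimes\sum_{m=1}^n\delta_ma_m^*a_m,\qquad W=\sum_{m=1}^n\big(V_m^*\otimes a_m+V_m\otimes a_m^*\big).
\]
One interaction is described by $U=e^{-i\tau(H(0)+\lambda W)}$. The chain elements start in the Gibbs state $r=\operatorname{diag}(r_0,\dots,r_n)$ at inverse temperature $\beta$. For $\beta=\infty$ we take $r=|e_0\rangle\langle e_0|$.

\medskip\noindent
{\bf H0:} $d$ and $n$ are finite, $\lambda\in\mathbb R$, $\tau>0$, $0\le\beta\le\infty$, and
\[
\cU_\beta(\lambda,\tau)(B)=\tr_{\C^{n+1}}\big((1\otimes r)\,U^*(B\otimes1)U\big),\qquad B\in M_d=M_d(\C).
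\]

By \cite[Proposition 4.1]{AJ}, the evolution over $k$ interactions is the $k$-th power of this map. We write $\|\cdot\|$ for the operator norm of matrices and for the norm it induces on maps, $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms, and $\Ad_g\rho=g\rho g^*$. A channel is a completely positive trace preserving map. A Lindblad generator is the generator of a semigroup of channels, or of the dual semigroup on observables \cite{GKS,L}. We put
\[
u=e^{-i\tau h_0},\qquad \cU_0(B)=u^*Bu,\qquad x=\lambda^2\tau^2\|W\|^2 .
\]

\begin{lem}\label{exp}
Under {\bf H0}, $\|\cU_\beta(\lambda,\tau)-\cU_0\|\le2x$. Moreover there is a map $\cU^{(2)}$, independent of $\lambda$, with $\|\cU_\beta(\lambda,\tau)-\cU_0-\lambda^2\cU^{(2)}\|\le x^2$. As $\tau\to0$, $\cU^{(2)}=\tau^2\Gamma_\beta+O(\tau^3)$, where
\[
\Gamma_\beta(B)=\sum_{m=1}^n r_m\big(V_mBV_m^*-\tfrac12\{V_mV_m^*,B\}\big)+r_0\big(V_m^*BV_m-\tfrac12\{V_m^*V_m,B\}\big).
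\]
\end{lem}
\pf Duhamel's formula gives $\|\partial_\lambda^jU\|\le(\tau\|W\|)^j$, hence $\|\partial_\lambda^j\cU_\beta\|\le(2\tau\|W\|)^j$. Conjugation by $1\otimes(2|e_0\rangle\langle e_0|-1)$ changes the sign of $W$ and fixes $H(0)$, $1\otimes r$ and $B\otimes1$. So $\cU_\beta$ is even in $\lambda$, and Taylor's formula gives both bounds. By the Dyson series, $\cU^{(2)}(B)$ equals $-\frac{\tau^2}2\tr_{\C^{n+1}}((1\otimes r)[W,[W,B\otimes1]])+O(\tau^3)$, which is the last claim.\ep

The generators of \cite{AJ} in the three regimes are respectively $\Gamma^w_\beta=(\cU_0^{-1}\cU^{(2)})^\#$, $\Gamma_\beta^\#$ and $i[h_0,\cdot]+\Gamma_\beta$. Here $\cX^\#=\lim_{K\to\infty}\frac1K\sum_{k<K}\cU_0^{-k}\cX\cU_0^k$.

\section{Schr\"odinger representation at zero temperature}

At zero temperature, the compression to the vacuum of the evolution over $k$ interactions is $A^k$, where $A=\langle e_0|U|e_0\rangle$ is a contraction on $\mathcal H_0$. In this picture a classical change of scalar product gives an all-time counterpart of \cite[Theorems 3.1 and 5.2]{AJ} for Hilbert spaces.

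\begin{prop}
Let $\mathcal H_0$ be any Hilbert space, let $h_0$ and the $V_m$ be bounded, and suppose that the spectrum of $u$ misses an arc of length $\kappa>0$. There is a bounded generator $\Gamma$ of a contraction semigroup such that $\sup_{k\ge0}\|A^k-e^{k\Gamma}\|\le C_\kappa x$, where $C_\kappa$ depends only on $\kappa$.
\end{prop}
\pf As in Lemma \ref{exp}, $\|A-u\|\le x/2$. We may assume that $x$ is small in terms of $\kappa$, since otherwise $\Gamma=0$ will do. Take the logarithm whose cut passes through the middle of the arc. Then $\log A=\log u+O(x)$, so that $R=\int_0^1(A^s)^*A^s\,ds=1+O(x)$. Also $(\log A)^*R+R\log A=A^*A-1\le0$. Hence $\Gamma=R^{1/2}(\log A)R^{-1/2}$ is dissipative, and $e^{k\Gamma}=R^{1/2}A^kR^{-1/2}=A^k+O(x)$.\ep

This argument has no direct analogue for observables, because a general similarity transformation destroys complete positivity.

\section{Slow modes of a quantum channel}

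In this section and in most of the next one, the model enters only through the following hypothesis.

\medskip\noindent
{\bf H1:} $T$ is a channel on $M_d$, $u$ is unitary, and $\|T-\Ad_u\|\le\eps$, with $\eps>0$.

\medskip
The notations $a\lesssim b$ and $a=O(b)$ refer to constants depending only on $d$ and on the constants implicit in the hypotheses at hand. Throughout this section, $\eps$ is smaller than a constant of the same kind. Note that $\|T^k\|\le d$ for all $k\ge0$.

\subsection{Preliminary Estimates}

In the first three lemmas, $X$ is an operator on a normed space of dimension $m$.

\begin{lem}\label{poly}
Suppose that $X$ has spectral radius at most $K$, and that $f$ is holomorphic and bounded by $K$ on the $1/K$-neighbourhood of its spectrum. Then $f(X)=\sum_{j<m}c_jX^j$ with $|c_j|\le C(m,K)$.
\end{lem}
\pf Let $\chi$ be the characteristic polynomial. By the Cayley--Hamilton theorem, $\chi(w)(w-X)^{-1}$ is a polynomial in $w$ and $X$, of degree less than $m$ and with bounded coefficients. Insert it in Cauchy's formula along the boundary of the $1/(2K)$-neighbourhood of the spectrum, where $|\chi|\ge(2K)^{-m}$.\ep

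\begin{lem}\label{res}
Suppose that $\|X^k\|\le K$ for all $k\ge0$, and let $0<\delta\le1$. If $|w|\ge1-2\delta$ and $w$ is at distance at least $\delta$ from the spectrum, then $\|(w-X)^{-1}\|\le C(m,K)/\delta$.
\end{lem}
\pf Take $w_1,\dots,w_m$ on a ray from $0$ through $w$, with $|w_j|=|w|+(j+2)\delta$. Then $\|(w_j-X)^{-1}\|\le K/(|w_j|-1)\le K/\delta$. Lagrange interpolation of $\chi(w)(w-X)^{-1}$ gives
\[
(w-X)^{-1}=\sum_j\frac{\chi(w_j)}{\chi(w)}\prod_{i\ne j}\frac{w-w_i}{w_j-w_i}\,(w_j-X)^{-1},
\]
and $|\chi(w_j)/\chi(w)|\le(m+3)^m$.\ep

\begin{lem}\label{stab}
Suppose that $\|X^k\|\le K$ for all $k\ge0$, and that $\|(X-Y)\rho\|\le\delta\|(X-\zeta)\rho\|$ for all $\rho$ and all $|\zeta|=1$, where $\delta\le1/(2K+2)$. Then $\sup_k\|X^k-Y^k\|\le C(m,K)\delta$.
\end{lem}
\pf For $|w|>1$, the choice $\zeta=w/|w|$ gives $\|(X-Y)(w-X)^{-1}\|\le(K+1)\delta$. By a Neumann series, $w-Y$ is invertible and
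\[
\|(w-Y)^{-1}-(w-X)^{-1}\|\le\frac{2K(K+1)\delta}{|w|-1}.
\]
A matrix element $f$ of this difference is a rational function of degree at most $2m$. Spijker's lemma \cite{S} states that a rational function of degree $q$ without poles on a circle satisfies $\oint|f'|\,|dw|\le2\pi q\max|f|$ on that circle. The corresponding matrix element of $Y^k-X^k$ is
\[
\frac1{2\pi i}\oint w^kf(w)\,dw=\frac{-1}{2\pi i(k+1)}\oint w^{k+1}f'(w)\,dw ,
\]
and it remains to choose the circle $|w|=1+1/(k+1)$.\ep

\begin{lem}\label{alg}
Let $|\cdot|$ be a norm on $M_d$ such that
\[
\|Y\|\le K|Y|,\qquad|1|\le K,\qquad|Y^*|=|Y|,\qquad|YY'|\le K|Y||Y'|.
\]
For every $\theta>0$ there is a unital $*$-subalgebra $\cB$ such that $|B|\le C(d,K,\theta)\|B\|$ on $\cB$, and $\inf_{B\in\cB}\|Y-B\|\le\theta|Y|$ for all $Y$.
\end{lem}
\pf Otherwise there are norms $|\cdot|_j$ for which no algebra works with the constant $j$. Along a subsequence, their unit balls converge in the Hausdorff metric. The limit is convex and balanced, and its linear span $\cB_\infty$ is a unital $*$-algebra.

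Call a convergent sequence $(Y_j)$ admissible if $|Y_j|_j$ is bounded. Every element of $\cB_\infty$ is the limit of such a sequence. Admissible sequences are stable under sums, products and adjoints. By Lemma \ref{poly}, they are also stable, for large $j$, under functions holomorphic near the spectrum of the limit.

Let $E^i_{ab}$ be matrix units of $\cB_\infty$, with $i$ labelling the simple summands. Approximate a combination of the $E^i_{aa}$ with distinct real coefficients by a self-adjoint admissible sequence. Its spectral projections give admissible sequences $p^i_a\to E^i_{aa}$ of orthogonal projections with sum $1$; we omit the index $j$. Choose admissible $y^i_a=p^i_ay^i_ap^i_1\to E^i_{a1}$ and set
\[
w^i_a=y^i_a\big(y^{i*}_ay^i_a+1-p^i_1\big)^{-1/2}.
\]
For large $j$ this is a partial isometry from $p^i_1$ onto $p^i_a$. So the $w^i_aw^{i*}_b$ are matrix units, are admissible, and converge to $E^i_{ab}$. For large $j$ their span has both required properties, with a constant independent of $j$. This is a contradiction.\ep

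\subsection{Multiplicative Properties}

For $0\le\gamma\le\eps$ we define the seminorm
\[
p_\gamma(\rho)=\inf\Big\{\sum_l\big(\gamma\|\rho_l\|+\|(T-\zeta_l)\rho_l\|\big)\ :\ \rho=\sum_l\rho_l,\ |\zeta_l|=1\Big\},
\]
where the sums are finite. It increases with $\gamma$, and satisfies $p_\gamma(\rho^*)=p_\gamma(\rho)$ and $p_\gamma(T\rho)\lesssim p_\gamma(\rho)$. Expanding $\rho$ in the matrix units of an eigenbasis of $u$, we get
\begin{equation}\label{peps}
\gamma\|\rho\|\le p_\gamma(\rho)\lesssim\eps\|\rho\|.
\end{equation}
For $\gamma>0$, we call $\rho$ a \emph{$\gamma$-mode of frequency $\zeta$} if $|\zeta|=1$ and $\gamma\|\rho\|+\|(T-\zeta)\rho\|\le\gamma$. To bound a linear map in terms of $p_\gamma/\gamma$, it suffices to bound it on $\gamma$-modes.

The reference matrix at scale $\gamma>0$ is $\sigma_\gamma=\gamma(1+\gamma-T)^{-1}(1)$. It is positive definite, has trace $d$, and satisfies
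\begin{equation}\label{sig}
T\sigma_\gamma=(1+\gamma)\sigma_\gamma-\gamma1.
\end{equation}
In particular $T\sigma_\gamma=\sigma_\gamma+O(\gamma)$ and $p_\gamma(\sigma_\gamma)\lesssim\gamma$. Although $\sigma_\gamma$ may have very small eigenvalues, modes can be divided by it.

\begin{lem}\label{key}
If $\rho,\rho'$ are $\gamma$-modes of frequencies $\zeta,\zeta'$, then
\[
\|\sigma_\gamma^{-1}\rho\|\lesssim1,\qquad\|(T-\bar\zeta\zeta')(\rho^*\sigma_\gamma^{-1}\rho')\|\lesssim\gamma .
\]
\end{lem}
\pf Write $T=\sum_j\Ad_{K_j}$, $\sigma=\sigma_\gamma$ and $\xi=\sigma^{-1}\rho$. Define $f$ by $\bar\zeta T\rho=(1+\gamma)\rho-\gamma f$, so that $\|f\|\le1$, and set $D_j=\sigma^{1/2}(\xi K_j^*-\zeta K_j^*\xi)$. Define $\xi',f',D_j'$ in the same way, and let $\eta=\rho^*\sigma^{-1}\rho'$. Expanding and using (\ref{sig}),
\begin{align}
\sum_jD_j^*D_j'&=T\eta-\zeta'\,T(\rho^*)\xi'-\bar\zeta\,\xi^*T(\rho')+\bar\zeta\zeta'\,\xi^*T(\sigma)\xi'\nonumber\\
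&=T\eta-\bar\zeta\zeta'\big[(1+\gamma)\eta-\gamma(f^*\xi'+\xi^*f'-\xi^*\xi')\big].\label{id}
\end{align}
For $\rho'=\rho$ and $\zeta'=\zeta$, the trace of this identity reads
\[
\sum_j\|D_j\|_2^2+\gamma\tr\eta+\gamma\|\xi-f\|_2^2=\gamma\|f\|_2^2 .
\]
Since $\eta\ge0$ in that case, $\|\xi\|_2\le2\|f\|_2$ and $\sum_j\|D_j\|_2^2\le\gamma d$. This is the first claim. The second follows from (\ref{id}) by the Cauchy--Schwarz inequality.\ep

We now regard a mode $M\sigma_\gamma$ as the multiplier $M$, and set
\[
|M|_\gamma=p_\gamma(M\sigma_\gamma)/\gamma,\qquad\alpha_\gamma(M)=T(M\sigma_\gamma)\sigma_\gamma^{-1}.
\]
Clearly $|1|_\gamma\lesssim1$ and $|\alpha_\gamma(M)|_\gamma\lesssim|M|_\gamma$.

\begin{lem}\label{mult}
Let $0<z\le\gamma\le\eps$.\\
a) $\|\sigma_\gamma^{-1}\rho\|+\|\rho\sigma_\gamma^{-1}\|\lesssim p_\gamma(\rho)/\gamma$. In particular $\|M\|+\|\sigma_\gamma^{-1}M\sigma_\gamma\|\lesssim|M|_\gamma$ and $\|\sigma_\gamma^{-1}\|\lesssim\eps/\gamma$.\\
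b) $|MM'|_\gamma\lesssim|M|_z|M'|_\gamma$. In particular $|M|_\gamma\lesssim|M|_z$.\\
c) $\|T(M\rho)-\alpha_z(M)T\rho\|\lesssim|M|_z\,p_z(\rho)$.
\end{lem}
\pf The adjoint of a mode of frequency $\zeta$ is a mode of frequency $\bar\zeta$. So a) follows from Lemma \ref{key} and (\ref{peps}).

For b) and c) we may assume that $M\sigma_z$ is a $z$-mode, of frequency $\zeta$. If $\rho'=M'\sigma_\gamma$ is a $\gamma$-mode of frequency $\zeta'$, then $(z/\gamma)\rho'$ is a $z$-mode. Lemma \ref{key} at scale $z$ gives $\|(T-\zeta\zeta')(M\rho')\|\lesssim\gamma$, while $\|M\rho'\|\lesssim1$ by a). This proves b).

If $\rho$ is a $z$-mode of frequency $\zeta'$, then $T(M\rho)=\zeta\zeta'M\rho+O(z)$. On the other hand,
\[
\alpha_z(M)T\rho-\zeta\zeta'M\rho=\big((T-\zeta)(M\sigma_z)\big)\,\sigma_z^{-1}T\rho+\zeta M(T-\zeta')\rho=O(z)
\]
by a). This proves c).\ep

\subsection{Different Time Scales}

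We say that a matrix $g$ is \emph{adapted to the scale $\gamma$} if
\[
\|g-u\|\lesssim\eps\qquad\text{and}\qquad\|(T-\Ad_g)\rho\|\lesssim p_\gamma(\rho)\quad\text{for all }\rho .
\]
By (\ref{peps}), $u$ is adapted to the scale $\eps$. We shall lower the scale to $0$ by a bounded number of corrections. Fix $0<z\le\gamma\le\eps$, and call a matrix $E$ \emph{negligible} if $\|E\sigma_\gamma\|\lesssim\gamma$. Lemma \ref{mult} a) yields the following rules, which we use freely. In the next two proofs, adapted means adapted to the scale $\gamma$.

\begin{itemize}
\item[(N1)] If $E$ is negligible, then $\|E\|\lesssim\eps$, and $(1+E)^{-1/2}-1$ is negligible.
\item[(N2)] If $E$ is negligible, $\|X\|\lesssim1$ and $\|\sigma_\gamma^{-1}M\sigma_\gamma\|\lesssim1$, then $XEM$ is negligible. This applies when $|M|_\gamma\lesssim1$.
\item[(N3)] If $g$ is adapted and $E$ is negligible, then $g+E$ is adapted. Indeed, $\|E\rho\|+\|\rho E^*\|\lesssim p_\gamma(\rho)$.
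\item[(N4)] If $g$ is adapted, then $g\sigma_\gamma g^*=\sigma_\gamma+O(\gamma)$, so $\sigma_\gamma^{-1}g\sigma_\gamma=(1+O(\eps))(g^*)^{-1}$. Hence (N2) applies to $M=g^{\pm1}$.
\end{itemize}

The first correction makes $\sigma_z$ invariant.

\begin{lem}\label{step1}
If $g$ is adapted to the scale $\gamma$, there is $g_1$ adapted to the scale $\gamma$ such that $g_1\sigma_zg_1^*=\sigma_z$.
\end{lem}
\pf The matrix $M=\sigma_z\sigma_\gamma^{-1}$ is diagonalizable with positive eigenvalues, and $f(M)\sigma_\gamma=\sigma_\gamma f(M)^*$ for real functions $f$. For $c>0$ put $F_c=M(M+c)^{-1}$. Then $S_c=F_c\sigma_\gamma=(\sigma_\gamma^{-1}+c\sigma_z^{-1})^{-1}$ is the parallel sum of $\sigma_\gamma$ and $\sigma_z/c$, that is, the largest self-adjoint matrix with
\[
\begin{pmatrix}S_c&S_c\\S_c&S_c\end{pmatrix}\le\begin{pmatrix}\sigma_\gamma&0\\0&\sigma_z/c\end{pmatrix}.
\]
As in \cite{An}, we apply $T$ to the entries. By (\ref{sig}) we get $TS_c\le(1+\gamma)S_c$. The positive matrix $(1+\gamma)S_c-TS_c$ has trace $\gamma\tr S_c\le\gamma d$. Hence $TS_c=S_c+O(\gamma)$ and $|F_c|_\gamma\lesssim1$, uniformly in $c$. It follows that
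\[
gF_c\sigma_\gamma g^*=S_c+O(\gamma)=F_c\,g\sigma_\gamma g^*+O(\gamma),
\]
so $[g,F_c]$ is negligible.

Split the ordered eigenvalues of $M$ into clusters, cutting wherever the ratio of two consecutive ones exceeds $2$. Let $c_l$ be the smallest element of the $l$-th cluster and $P_l$ its spectral projection. The function $y\mapsto y/(y+c_l)$ maps this cluster into $[\frac12,\frac{2^d}{2^d+1}]$, at a distance $\gtrsim1$ from the images of the other clusters. By Lemma \ref{poly}, the matrices $P_l$, $P_lM/c_l$ and $c_lP_lM^{-1}$ are polynomials in $F_{c_l}$ with bounded coefficients. So they are bounded in the norm $|\cdot|_\gamma$, and their commutators with $g$ are negligible. The same then holds for $J=\sum_lP_lM/c_l$ and for $J^{-1}$. The matrix $S=J\sigma_\gamma$ is self-adjoint, with
\[
P_lS=SP_l^*,\qquad\sigma_z=\sum_lc_lP_lS,\qquad\|S^{-1}\sigma_\gamma\|\lesssim1 .
\]

Let $g_0=\sum_lP_lgP_l$. Then $g_0-g=\sum_lP_l[g,P_l]$ is negligible, so $g_0$ is adapted and $[g_0,J]$ is negligible. Hence $g_0Sg_0^*=S+O(\gamma)$, and $E=g_0Sg_0^*S^{-1}-1$ is negligible. Moreover $E$ commutes with the $P_l$, and $ES=SE^*$. Therefore $g_1=(1+E)^{-1/2}g_0$ is adapted, commutes with the $P_l$, and satisfies $g_1Sg_1^*=S$. This gives $g_1\sigma_zg_1^*=\sigma_z$.\ep

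From now on we write $\sigma=\sigma_z$, $\alpha=\alpha_z$ and
\[
M^\dagger=\sigma M^*\sigma^{-1},\qquad\|M\|_\sigma=\|\sigma^{-1/2}M\sigma^{1/2}\|.
\]
With this involution and this norm, $M_d$ is a $C^*$-algebra isomorphic to the usual one. Since $M^\dagger\sigma=(M\sigma)^*$, we have $|M^\dagger|_z=|M|_z$ and $\alpha(M^\dagger)=\alpha(M)^\dagger$. Also $\|M\sigma\|\le d\|M\|_\sigma$. Finally, $\|M\|_\sigma^2$ is the spectral radius of $M^\dagger M$, so $\|M\|_\sigma\lesssim|M|_z$. Lemma \ref{alg} thus applies to the norm $|\cdot|_z$.

\begin{lem}\label{step2}
Let $\cB$ be a unital algebra, stable under $\dagger$, on which $|B|_z\lesssim\|B\|_\sigma$. If some $g$ is adapted to the scale $\gamma$, there is $g_3$ adapted to the scale $\gamma$ such that
\[
\|(T-\Ad_{g_3})(B\sigma)\|\lesssim z\|B\|_\sigma\qquad\text{for all }B\in\cB .
\]
\end{lem}
\pf Take $g_1$ from Lemma \ref{step1}; it satisfies $g_1^\dagger=g_1^{-1}$. Let $Y$ belong to the compact group $\{Y\in\cB:Y^\dagger=Y^{-1}\}$. By Lemma \ref{mult} b) and c), $|Y|_\gamma\lesssim1$ and
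\[
g_1Y\sigma_\gamma g_1^*=T(Y\sigma_\gamma)+O(\gamma)=\alpha(Y)T\sigma_\gamma+O(\gamma)=\alpha(Y)g_1\sigma_\gamma g_1^*+O(\gamma).
\]
So $\Delta(Y)=\alpha(Y)g_1-g_1Y$ is negligible. Using the normalized Haar measure, set
\[
g_2=\int\alpha(Y)\,g_1Y^{-1}\,dY .
\]
Both matrices
\[
g_2-g_1=\int\Delta(Y)Y^{-1}dY,\qquad g_2^\dagger-g_1^{-1}=\int Yg_1^{-1}\Delta(Y^{-1})g_1^{-1}dY
\]
are negligible. Hence so is $E=g_2^\dagger g_2-1=g_2^\dagger(g_2-g_1)+(g_2^\dagger-g_1^{-1})g_1$, and $E^\dagger=E$. It follows that $g_3=g_2(1+E)^{-1/2}$ is adapted and that $g_3^\dagger g_3=1$, which means $g_3\sigma g_3^*=\sigma$.

Write $X\equiv X'$ if $\|(X-X')\sigma\|\lesssim z$. This relation is preserved by $\dagger$. It is also preserved by multiplication on either side by a matrix $Z$ with $\|Z\|+\|Z^\dagger\|\lesssim1$, because $Z\sigma=\sigma(Z^\dagger)^*$. Let $B$ be in the group. Lemma \ref{mult} c) gives $\alpha(B)\alpha(Y)\equiv\alpha(BY)$, so by invariance of the Haar measure
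\[
\alpha(B)g_2\equiv g_2B .
\]
Applying $\dagger$ to this relation for $B^{-1}$ gives $g_2^\dagger\alpha(B)\equiv Bg_2^\dagger$. Hence $EB\equiv BE$. As $E=E^\dagger=O(\eps)$, the power series shows that $(1+E)^{-1/2}B\equiv B(1+E)^{-1/2}$. Therefore $g_3B\equiv\alpha(B)g_3$, and
\[
g_3B\sigma g_3^*=\alpha(B)g_3\sigma g_3^*+O(z)=T(B\sigma)+O(z).
\]
Any $B\in\cB$ is a combination of four elements of the group with coefficients at most $\|B\|_\sigma$ in modulus, which ends the proof.\ep

\begin{prop}\label{gap}
Let $0<z\le\gamma\le\eps$, and suppose that no eigenvalue $\mu$ of $T$ satisfies $z<1-|\mu|<\gamma$. If some matrix is adapted to the scale $\gamma$, then some matrix is adapted to the scale $z$. The constants do not depend on $\gamma$ or $z$.
\end{prop}
\pf If $\gamma<3z$, then $p_\gamma\le3p_z$ and there is nothing to prove. Assume $\gamma\ge3z$. Let $P$ be the spectral projection of $T$ for the eigenvalues with $1-|\mu|\le z$, and $Q=1-P$.

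Consider the union of the closed discs of radius $z$ around these eigenvalues. Each connected component has diameter and perimeter $O(z)$, and on its boundary the resolvent is $O(1/z)$ by Lemma \ref{res}. So the corresponding spectral projection $P'$ satisfies $\|P'\|\lesssim1$ and $\|(T-\zeta)P'\|\lesssim z$ for some $|\zeta|=1$. Lemma \ref{res} applied to $TQ$ then gives $\|(TQ-\zeta)^{-1}\|\lesssim1/\gamma$ for all $|\zeta|=1$, whence $\gamma\|Q\rho\|\lesssim\|(T-\zeta)\rho\|$. Altogether,
\begin{equation}\label{PQ}
\|P\|\le C_1,\qquad p_z(P\rho)\le C_1z\|P\rho\|,\qquad p_\gamma(Q\rho)\le C_1p_z(\rho),
\end{equation}
with $C_1=C_1(d)$.

Take the algebra $\cB$ given by Lemma \ref{alg} for $|\cdot|_z$ and $\theta=1/(2dC_1^2)$, and take $g_3$ from Lemma \ref{step2}. If $\rho_0=P\rho_0$, then $|\rho_0\sigma^{-1}|_z\le C_1\|\rho_0\|$. So there is $B_0\in\cB$ with $\|\rho_0\sigma^{-1}-B_0\|_\sigma\le\theta C_1\|\rho_0\|$. This implies
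\[
\|B_0\|_\sigma\lesssim\|\rho_0\|,\qquad\|\rho_0-P(B_0\sigma)\|\le\tfrac12\|\rho_0\|.
\]
Iterating, we find for every $\rho$ an element $B\in\cB$ with $P(B\sigma)=P\rho$ and $\|B\|_\sigma\lesssim\|\rho\|\le p_z(\rho)/z$. The remainder $q=\rho-B\sigma$ satisfies $q=Qq$, so $p_\gamma(q)\lesssim p_z(q)\lesssim p_z(\rho)$ by (\ref{PQ}). Hence
\[
\|(T-\Ad_{g_3})\rho\|\lesssim z\|B\|_\sigma+p_\gamma(q)\lesssim p_z(\rho).
\]
\ep

\begin{thm}\label{thg}
There are constants $\eps_d>0$ and $C_d$ such that, under {\bf H1} with $\eps\le\eps_d$, there is $g\in M_d$ with $\|g-u\|\le C_d\eps$ and
\[
\|(T-\Ad_g)\rho\|\le C_d\|(T-\zeta)\rho\|\qquad\text{for all }\rho\in M_d,\ |\zeta|=1 .
\]
\end{thm}
\pf Put $\gamma_0=\eps$, and let $\gamma_1>\dots>\gamma_m$ be the distinct values in $(0,\eps)$ of $1-|\mu|$, for $\mu$ an eigenvalue of $T$. Then $m\le d^2$. Let $0<z<\gamma_m$. Starting from $u$, apply Proposition \ref{gap} along the scales $\gamma_0,\dots,\gamma_m,z$. We obtain a matrix $g_z$ adapted to the scale $z$. As the number of steps is at most $d^2+1$, the constants and the smallness condition on $\eps$ depend only on $d$. Since $p_z(\rho)\le z\|\rho\|+\|(T-\zeta)\rho\|$, any limit point of $g_z$ as $z\to0$ has the required properties.\ep

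\section{Heisenberg representation for all times}

\subsection{Resonances}

A discrete dynamics sees frequencies only modulo $2\pi$, whereas a semigroup distinguishes them. We separate off the part of $u$ that causes this difference.

Let $0<\kappa\le1$. A \emph{$\kappa$-splitting} of $u$ is a factorization $u=ve^{-ih}$, with $v$ unitary and $h$ self-adjoint and commuting with $v$, which has the following properties. First, $\|h\|\le1/\kappa$, and $v^N=1$ for some integer $1\le N\le1/\kappa$. Second, denoting the joint eigenvalues by $(v_a,h_a)$ and setting $\nu=v_a\bar v_b\bar v_cv_e$, $\Omega=h_a-h_b-h_c+h_e$, we have for all $a,b,c,e$
\begin{equation}\label{nr}
|\nu e^{-i\Omega}-1|<\kappa\quad\Longrightarrow\quad\nu=1\ \text{ and }\ |\Omega|\le\pi .
\end{equation}

\begin{lem}\label{dir}
Every unitary $u\in M_d$ has a $16^{-d}$-splitting in which $v$ and $h$ are functions of $u$. If $u=e^{-ih}$ with $\|h\|\le\pi/4$, then $(1,h)$ is a $1$-splitting.
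\end{lem}
\pf The second claim is clear. For the first, write the distinct eigenvalues of $u$ as $e^{-2\pi i\theta_a}$. By Dirichlet's theorem there are $N\le16^d$ and integers $m_a$ with $|N\theta_a-m_a|\le1/16$. Put $v_a=e^{-2\pi im_a/N}$ and $h_a=2\pi(\theta_a-m_a/N)$. Then $|\Omega|\le\pi/(2N)$ and $\nu^N=1$, so $\nu\ne1$ implies $|\nu e^{-i\Omega}-1|\ge3/N$.\ep

\subsection{Construction of the Generator}

\begin{thm}\label{thT}
Assume {\bf H1}, with any $\eps>0$, and let $(v,h)$ be a $\kappa$-splitting of $u$. There is a Lindblad generator $\cL$, commuting with $\Ad_v$, such that
\[
\sup_{k\ge0}\big\|T^k-\Ad_v^k\,e^{k\cL}\big\|\le C(d,\kappa)\,\eps .
\]
Moreover, with constants depending only on $d$ and $\kappa$, there is a map $\mathcal Z=O(\eps)$ such that
\begin{equation}\label{more}
\cL=-i[h,\cdot]+O(\eps),\qquad\Ad_ve^{\cL}=T+[\mathcal Z,\Ad_u]+O(\eps^2).
\end{equation}
\end{thm}
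\rems
i) For $u=1$, the theorem says that the powers of any channel within $\eps$ of the identity stay for ever within $C_d\eps$ of a Lindblad semigroup.\\
ii) For $v=1$, the generator is $\cG+\Ad_g^{-1}T-1$, where $e^{\cG}=\Ad_g$, up to a conjugation that restores the preservation of the trace.

\medskip
\pf Constants now depend on $d$ and $\kappa$. We may assume that $\eps$ is small, since otherwise $\cL=-i[h,\cdot]$ and $\mathcal Z=0$ will do. Let $g$ be given by Theorem \ref{thg}.

\smallskip\noindent{\it Step 1: a completely positive semigroup.}
Let $u_a=v_ae^{-ih_a}$. On the disc $|w-u_a|<\kappa/4$, set $\phi(w)=v_a$ and $\ell(w)=-ih_a+\log(w/u_a)$. By (\ref{nr}) with $c=e$, these definitions agree on overlapping discs. Put $\tilde v=\phi(g)$ and $G=\ell(g)$. These matrices commute, and
\[
g=\tilde ve^G,\qquad\tilde v^N=1,\qquad\tilde v=v+O(\eps),\qquad G=-ih+O(\eps).
\]
Let $\cV=\Ad_{\tilde v}$, $\cG\rho=G\rho+\rho G^*$ and $\cA=\Ad_g=\cV e^{\cG}$. By (\ref{nr}), the same construction can be made around the points $u_a\bar u_b$, with $v_a\bar v_b$ and $h_a-h_b$ in place of $v_a$ and $h_a$. It expresses $\cV$ and $\cG$ as holomorphic functions of $\cA$. By Lemma \ref{poly}, they are polynomials in $\cA$ with bounded coefficients. Define
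\[
\cD=\cA^{-1}T-1,\qquad\cD^\natural=\frac1N\sum_{j=0}^{N-1}\cV^{-j}\cD\cV^j,\qquad\cL_1=\cG+\cD^\natural .
\]
The map $1+\cD^\natural$ is completely positive. So $e^{t\cL_1}$ is completely positive for $t\ge0$, and it commutes with $\cV$.

\smallskip\noindent{\it Step 2: comparison of the powers.}
For a map $\cX$ on $M_d$, let $\|\cX\|_\star\in[0,\infty]$ be the least $C$ such that $\|\cX\rho\|\le C\|(T-\zeta)\rho\|$ for all $\rho$ and all $|\zeta|=1$. Theorem \ref{thg} gives $\|\cD\|_\star\lesssim1$. Furthermore,
\[
\|\cX\|\lesssim\eps\|\cX\|_\star,\qquad\|\mathcal Y\cX\|_\star\le\|\mathcal Y\|\|\cX\|_\star,\qquad\|\cX\cA\|_\star\lesssim\|\cX\|_\star .
\]
The first bound follows from (\ref{peps}). The last one follows from $\cX\cA\rho=\zeta\cX\rho+\cX(\cA-\zeta)\rho$ and Theorem \ref{thg}. Consequently, multiplication on either side by $\cV$ or $\cG$ is bounded for $\|\cdot\|_\star$. By the Dyson series,
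\[
T_1:=\cV e^{\cL_1}=\cA(1+\bar\cD+\cR),\qquad\bar\cD=\int_0^1e^{-s\cG}\cD^\natural e^{s\cG}ds,\qquad\|\cR\|_\star\lesssim\eps .
\]
Indeed, each term of $\cR$ has at least two factors $e^{-s\cG}\cD^\natural e^{s\cG}$. We estimate the rightmost one in $\|\cdot\|_\star$ and the others in $\|\cdot\|$.

Next we solve
\begin{equation}\label{hom}
\cA^{-1}\cS\cA-\cS=\bar\cD-\cD .
\end{equation}
Let $\mathbf b\cX=\cX\cG-\cG\cX$. For $\nu^N=1$, let $\Pi_\nu\cX=\frac1N\sum_{j<N}\bar\nu^j\cV^{-j}\cX\cV^j$. These projections commute with $\mathbf b$ and sum to the identity. On the range of $\Pi_\nu$, the operation $\cX\mapsto\cA^{-1}\cX\cA$ equals $\nu e^{\mathbf b}$. Hence (\ref{hom}) is solved by $\cS=\sum_\nu f_\nu(\mathbf b)\Pi_\nu\cD$, where
\[
f_1(y)=\frac1y-\frac1{e^y-1},\qquad f_\nu(y)=\frac{-1}{\nu e^y-1}\quad(\nu\ne1).
\]
The spectrum of $\mathbf b$ on the range of $\Pi_\nu$ lies within $O(\eps)$ of the numbers $-i\Omega$ that go with this value of $\nu$. By (\ref{nr}), it is at a distance $\gtrsim1$ from the poles of $f_\nu$; note that $f_1$ is regular at $0$. So on that range $f_\nu(\mathbf b)$ is a polynomial in $\mathbf b$ with bounded coefficients. It follows that $\|\cS\|_\star\lesssim1$ and $\|\cS\|\lesssim\eps$.

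Since $T=\cA(1+\cD)$, equation (\ref{hom}) gives
\[
(1+\cS)T-T_1(1+\cS)=\cS\cA\cD-\cA\big((\bar\cD+\cR)\cS+\cR\big),
\]
and the right side is $O(\eps)$ in $\|\cdot\|_\star$. Thus $T_2=(1+\cS)^{-1}T_1(1+\cS)$ satisfies $\|T-T_2\|_\star\lesssim\eps$, and in particular $\|T-T_2\|\lesssim\eps^2$. Lemma \ref{stab} gives $\|T^k-T_2^k\|\lesssim\eps$ for all $k$. Therefore
\begin{equation}\label{T1}
\sup_k\|T^k-\cV^ke^{k\cL_1}\|\lesssim\eps .
\end{equation}

\smallskip\noindent{\it Step 3: normalization.}
Denote by a prime the dual of a map with respect to the trace. By (\ref{T1}), $e^{k\cL_1'}(1)=1+O(\eps)$ for all multiples $k$ of $N$. Since $\cL_1=-i[h,\cdot]+O(\eps)$ and $\tilde v=v+O(\eps)$, it follows that $\cV'^{\,j}e^{t\cL_1'}(1)=1+O(\eps)$ for all $j$ and all $t\ge0$. Average over $0\le j<N$ and $t\in[0,t_0]$, and let $R$ be a limit point as $t_0\to\infty$. Then
\[
R=R^*=1+O(\eps),\qquad\cL_1'(R)=0,\qquad\tilde v^*R\tilde v=R .
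\]
The matrix $\hat v=R^{1/2}\tilde vR^{-1/2}$ is unitary, with $\hat v^N=1$ and $\hat v=v+O(\eps)$. The average $y=\frac1N\sum_{j<N}v^j\hat v^{-j}=1+O(\eps)$ satisfies $vy=y\hat v$, and so does its unitary polar factor $y_0$. Hence $s=y_0R^{1/2}=1+O(\eps)$ satisfies $s^*s=R$ and $s\tilde vs^{-1}=v$.

Set $\cL=\Ad_s\cL_1\Ad_s^{-1}$. It generates a completely positive semigroup and commutes with $\Ad_v$. The semigroup preserves the trace, because $\tr(s(\cL_1\rho)s^*)=\tr(\cL_1'(R)\rho)=0$. Now $\Ad_v^ke^{k\cL}=\Ad_s\cV^ke^{k\cL_1}\Ad_s^{-1}$, so the main estimate follows from (\ref{T1}). Finally, $\Ad_ve^{\cL}=(1+\mathcal Z)T_2(1+\mathcal Z)^{-1}$ with $1+\mathcal Z=\Ad_s(1+\cS)$, which gives (\ref{more}).\ep

\subsection{The Three Regimes}

By Lemma \ref{exp}, the channel $T$ dual to $\cU_\beta(\lambda,\tau)$ satisfies {\bf H1} with $\eps$ equal to $x$ times a constant depending on $d$. We apply Theorem \ref{thT} and Lemma \ref{dir}, pass to duals, and divide the generator by $\tau$. (For $x=0$ the result is trivial.) This gives our main result.

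\begin{thm}\label{thRI}
Assume {\bf H0} and let $(v,h)$ be a $\kappa$-splitting of $e^{-i\tau h_0}$. There is a Lindblad generator $\cL$ on observables, commuting with $B\mapsto v^*Bv$, such that for all $k\ge0$ and all $B\in M_d$,
\[
\big\|\cU_\beta(\lambda,\tau)^k(B)-v^{-k}e^{k\tau\cL}(B)v^k\big\|\le C(d,\kappa)\,\lambda^2\tau^2\|W\|^2\|B\|.
\]
There is always a splitting with $\kappa=16^{-d}$. If $\tau\|h_0\|\le\pi/4$, one can take $v=1$, $h=\tau h_0$ and $\kappa=1$.
\end{thm}
\rems
i) The constant does not depend on $n$, $\beta$, the $\delta_m$, the level spacings of $h_0$ or any relaxation rate.\\
ii) Let $E_a$ be the eigenvalues of $h_0$. If none of the numbers $\tau(E_a-E_b-E_c+E_e)$ is a non-zero multiple of $2\pi$, then $(1,\tau h_0)$ is a $\kappa$-splitting for some $\kappa>0$. So for fixed $h_0$, the factor $v$ is needed only at a discrete set of values of $\tau$.\\
iii) In the critical regime $\lambda^2\tau=1$, the error is $O(\tau)$ for all times. The theorem also covers $\lambda^2\tau\to\infty$, as long as $\lambda\tau\to0$.

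\begin{cor}\label{cor}
Fix $h_0$, the $\delta_m$, the $V_m$ and $\beta$, and let $\cL$ be the generator constructed above.\\
A) For fixed $\tau$ and a fixed splitting, as $\lambda\to0$,
\[
(\tau\cL-i[h,\cdot])^\#=\lambda^2\Gamma^w_\beta+O(\lambda^4).
\]
B) For the splitting $(1,\tau h_0)$, as $\tau\to0$ and $\lambda\tau\to0$,
\[
\cL=i[h_0,\cdot]+\lambda^2\tau\big(\Gamma_\beta+O(\tau+\lambda^2\tau^2)\big).
\]
\end{cor}
\pf Write $\tau\cL=\mathcal H+\mathcal E$ with $\mathcal H=i[h,\cdot]$. By (\ref{more}) and Lemma \ref{exp}, $\mathcal E=O(x)$, and for some $\mathcal Z=O(x)$,
\[
\cU_0\int_0^1e^{-s\mathcal H}\mathcal Ee^{s\mathcal H}ds=\lambda^2\cU^{(2)}+[\mathcal Z,\cU_0]+O(x^2).
\]
In case B), $\mathcal H$ and $\cU_0-1$ are $O(\tau)$, and the claim follows from Lemma \ref{exp}. In case A), multiply by $\cU_0^{-1}$ and apply $\#$, which removes the commutator. By (\ref{nr}), a map commuting with $\cU_0$ commutes with $\mathcal H$, so the left side becomes $\mathcal E^\#$.\ep

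\section{Optimality}

In this section $T$ is the channel dual to $\cU_\beta(\lambda,\tau)$. Maps are measured in the norm $\|\cdot\|_{1\to1}$ induced by the trace norm, which equals the norm $\|\cdot\|$ of the dual maps. For a model satisfying {\bf H0}, let
\[
\mathrm{err}(T)=\inf\ \sup_{k\ge0}\big\|T^k-\Ad_{v_k}e^{k\cL}\big\|_{1\to1},
\]
where the infimum runs over all Lindblad generators $\cL$ and all sequences of unitaries $v_k$. This allows more approximants than Theorem \ref{thRI} uses.

\subsection{The case $d=2$}

We denote the Pauli matrices by $\mathsf X,\mathsf Y,\mathsf Z$. The Bloch matrix of a map is the real $3\times3$ matrix of its action on their span.

\begin{prop}
Let $d=n=2$, $h_0=0$, $\delta_1=\delta_2=0$, $V_1=\mathsf X$, $V_2=\mathsf Y$ and $\beta=\infty$. There is $c>0$ such that $\mathrm{err}(T)\ge c\lambda^2\tau^2$ for all small $\lambda\tau$.
\end{prop}
\pf Here $x=2\lambda^2\tau^2$ and $T=(1-2p)+p\Ad_{\mathsf X}+p\Ad_{\mathsf Y}$, with $2p=\sin^2\sqrt x$. The singular values of the Bloch matrix of $T^k$ are $s_1=s_2=(1-2p)^k$ and $s_3=(1-4p)^k$. For $k=\lceil1/p\rceil$,
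\[
s_1s_2-s_3\ge4p^2k(1-4p)^{k-1}\gtrsim p .
\]
On the other hand, we have the following known constraint, cf.\ \cite{GKS,WC}. The Bloch matrix $K$ of a Lindblad generator has symmetric part $2(a-\tr a)$, where $a\ge0$ is the real part of its Kossakowski matrix. This is bounded below by $-2\tr a=\frac12\tr K$. So the smallest singular value of $e^{kK}$ is at least $(\det e^{kK})^{1/2}$, that is, $s_3\ge s_1s_2$. Rotations do not change singular values, and singular values are Lipschitz functions of the matrix. The claim follows.\ep

\rems
i) The factor $v$ cannot be dropped. Take $n=1$, $\delta_1=0$, $V_1=\mathsf X$ and $h_0=E\mathsf Z$, with $\tau\sqrt{E^2+\lambda^2}=\pi/2$ and $\lambda\ne0$ arbitrarily small. Then $T=(1-p)\Ad_{\mathsf Z}+p\Ad_{\mathsf X}$ with $p=\lambda^2/(E^2+\lambda^2)$. Along odd $k$, the Bloch matrix of $T^k$ tends to $\operatorname{diag}(0,-1,0)$. A real matrix at distance less than $1/2$ from this limit has a simple negative eigenvalue, which the exponential of a real matrix cannot have. So $\sup_k\|T^k-e^{k\cL}\|_{1\to1}\ge1/2$ for every $\cL$.\\
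ii) The limiting generators cannot replace $\cL$. Take $n=1$, $h_0=0$, $\delta_1=2\pi/\tau$, $V_1=|0\rangle\langle1|$ and $\beta=\infty$. The level $|1\rangle$ decays at each step with probability
\[
\frac{4\lambda^2}{\delta_1^2+4\lambda^2}\sin^2\Big(\frac\tau2\sqrt{\delta_1^2+4\lambda^2}\Big)\sim\frac{4\tau^2\lambda^6}{\delta_1^4}.
\]
So $\Gamma^w_\beta$ conserves the populations, whereas the true ones relax after about $\lambda^{-6}$ steps.

\subsection{Large Dimension}

\begin{prop}
For every sufficiently large $d$ there is a model with $n=1$, $\tau=1$, $\|h_0\|\le\pi$ and $\lambda^2\|W\|^2\le100/d$ such that $\mathrm{err}(T)\ge1/100$. Hence the constant $C_d$ in (\ref{main}) is at least $10^{-4}d$.
\end{prop}
\pf Index a basis by $q\in\mathbb Z/d\mathbb Z$, and write the shift $|q\rangle\mapsto|q+1\rangle$ as $e^{-ih}$ with $\|h\|\le\pi$. Let $K=\lfloor d/2\rfloor-1$ and $\theta=K^{-1/2}$. Let $\Phi$ be the diagonal matrix with entries $\Phi_q=0$ for $0\le q\le K+1$ and $\Phi_q=(-1)^q\theta$ for $K+2\le q\le d-1$. Put
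\[
h_\pm=e^{\mp i\Phi}he^{\pm i\Phi},\qquad h_0=\tfrac12(h_++h_-),\qquad\lambda V_1=\tfrac12(h_+-h_-),\qquad\delta_1=0 .
\]
Then $|\lambda|\|W\|\le2\pi\theta$ and $T=\frac12(\Ad_{e^{-ih_+}}+\Ad_{e^{-ih_-}})$. With $E_{ab}=|a\rangle\langle b|$ and $\varphi_q=\Phi_q-\Phi_{q+1}$, this reads
\[
TE_{ab}=\cos(\varphi_a-\varphi_b)\,E_{a+1,b+1}.
\]
The zero set of $\varphi$ is the arc $0\le q\le K$, which no non-trivial translation preserves. So $T^k$ is asymptotic, as $k\to\infty$, to a power of the shift composed with the projection $\Pi$ onto diagonal matrices. Moreover,
\begin{equation}\label{two}
\|T^KE_{01}\|_1=1,\qquad\|T^{2K}E_{01}\|_1\le\cos^{K-2}(4\theta)\le1/10
\end{equation}
for large $d$.

Let $\Lambda_t=e^{t\cL}$, and suppose that $\|T^k-\Ad_{v_k}\Lambda_k\|_{1\to1}\le c=1/100$ for all $k$. We use the structure theorem for the peripheral spectrum of a channel \cite[Proposition 6.3 and Theorem 6.16]{W}. It states that the spectral projection $P$ of $\Lambda_1$ for its unimodular eigenvalues is a limit of $\Lambda_{k_j}$ with integers $k_j\to\infty$, and that its range has the form $0\oplus\bigoplus_iM_{d_i}\otimes\omega_i$, with density matrices $\omega_i$. Along a subsequence we obtain a unitary $w$ with
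\begin{equation}\label{Pclose}
\|\Ad_w\Pi-P\|_{1\to1}\le c .
\end{equation}

If some $d_i\ge2$, then $P$ transmits a qubit perfectly. By (\ref{Pclose}), the identity of $M_2$ is then within $c$ of a channel that measures and prepares. The Bloch matrix of such a channel has trace at most $1$, which would force $c\ge2/3$. So all $d_i=1$, and the states in the range of $P$ form a simplex. Each $\Lambda_t$ is an affine bijection of it, with inverse $\lim_j\Lambda_{k_j-t}$. By continuity in $t$ it fixes the vertices, so $P\Lambda_t=\Lambda_tP=P$.

Now (\ref{Pclose}) gives $\|\Pi\Lambda_K-\Pi\|_{1\to1}\le2c$, hence $\langle a|\Lambda_K(E_{aa})|a\rangle\ge1-c$ for all $a$. A Stinespring isometry of $\Lambda_K$ therefore maps $|a\rangle$ to within $\sqrt c$ of a vector $|a\rangle\otimes\xi_a$ with $\|\xi_a\|\le1$. It follows that $\|\Lambda_KE_{01}-\mu E_{01}\|_1\le2\sqrt c$ for some $|\mu|\le1$. By the first part of (\ref{two}), $|\mu|\ge1-c-2\sqrt c$. Therefore
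\[
\|\Lambda_{2K}E_{01}\|_1\ge(1-c-2\sqrt c)^2-4\sqrt c>0.22 .
\]
The second part of (\ref{two}) bounds the left side by $0.11$, a contradiction.\ep

\end{document}
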